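\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Fs}{\mathsf{F}^{\mathrm{sing}}}
\newcommand{\Fr}{\mathsf{F}^{\mathrm{reg}}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Mean-field limits via a heat-flow identity]{Singular mean-field limits via a heat-flow identity for the flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the mean-field convergence theorems of Nguyen and Serfaty for first order systems of $N$ particles in $\R^d$ driven by a singular force, which may be attractive and need not be a gradient. The empirical measure, smoothed by a heat kernel, solves the mean-field equation up to one error flux. This flux obeys a forced heat equation in the scale variable, so that Duhamel's formula bounds it by the distance at smaller scales. A continuity argument, in which the smallest scale grows exponentially in time, concludes the proof.

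We obtain convergence (i) for as long as the limit stays regular, for sub-Coulomb forces and, through collisions, for Coulomb forces in dimensions $1$ and $2$, (ii) for short time for Coulomb forces in higher dimension, and (iii) on the natural $N$-dependent time scale for super-Coulomb forces. In the Coulomb cases the argument also removes the subpolynomial loss from the known rates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and context}
Consider $N$ points of $\R^d$ moving according to
\begin{equation}\label{ode}
\dot x_i=\frac1N\sum_{j\ne i}\F(x_i,x_j),\qquad x_i(0)=x_i^0,
\end{equation}
where the force $\F(x,y)$ may be as large as $|x-y|^{-s}$ near the diagonal. The Coulomb exponent is $s=d-1$. The question is whether the empirical measure $\mu_N^t=\frac1N\sum_i\delta_{x_i^t}$ stays close to the probability density $\mu^t$ that solves
\begin{equation}\label{mf}
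\partial_t\mu+\dv(\mu\,\F*\mu)=0,\qquad \F*f(x):=\int\F(x,y)f(y)\,dy.
\end{equation}

For Lipschitz forces this is classical \cite{Dob}. Sub-Coulomb forces can be handled by propagating a Wasserstein distance together with the minimal distance between particles \cite{Hau,CCH,HS}. The modulated energy \cite{Due,Ser,NRS} reaches Coulomb and super-Coulomb forces that derive from a repulsive potential. At the level of the joint law of the particles there are entropy methods \cite{JW,BJW}, which treat some attractive forces in the presence of noise, and duality methods \cite{DJ}.

Nguyen and Serfaty \cite{NS} recently proved quantitative convergence with no noise, no sign condition and no potential. In particular, they treated the attractive Coulomb force in the plane on the whole interval of regularity of $\mu$, although particles may collide. The purpose of this paper is to prove their four convergence theorems \cite[Theorems 1--4]{NS} by a much shorter argument, which uses none of their intermediate results. Their examples of collisions and their existence results for the limiting equation are separate matters, which we neither use nor revisit.

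\subsection{The metrics and the proof method}
We use the metrics of \cite{NS}. Let
\[
\eta_*=N^{-1/d},\qquad R=\eta_*^{1/3},\qquad \Phi^r(x)=(2\pi r^2)^{-d/2}e^{-|x|^2/(2r^2)}.
\]
We write $P_rf$ for the convolution of $f$ with $\Phi^r$, and set
\[
\rho_r=P_r\mu_N,\qquad \mu_r=P_r\mu,\qquad \nu_r=\rho_r-\mu_r.
\]
Fix $\gamma>d+2$, let $\jp x=(1+|x|^2)^{1/2}$, and define
\[
\|f\|=\|\jp\cdot^{\gamma}f\|_{L^\infty},\qquad
\|f\|_-=\|\jp\cdot^{\gamma-1}f\|_{L^\infty},\qquad
\|f\|_*=\|\jp\cdot^{\gamma-1}f\|_{(W^{1,1})^*}.
\]
The strong and the weak metric at scale $\eta$ are
\[
\M(t,\eta)=\|\rho^t_\eta-\mu^t\|,\qquad \W(t,\eta)=\|\rho_\eta^t-\mu^t\|_*.
\]

The density $\rho_\eta$ solves \eqref{mf} up to the divergence of a flux $E_\eta$. In \cite{NS} the derivative of $\M$ is split into twelve remainder terms, which are estimated through pointwise bounds on mollified kernels and fed into a cascade of differential inequalities. Here we keep $E_\eta$ in one piece. An exact identity (Lemma~\ref{lem:id}) expresses it through $E_\delta$, for any $\delta<\eta$, and an integral over the scales between $\delta$ and $\eta$. Suppose that $\M(r)\lesssim\delta/r$ for $\delta\lesssim r\le R$. The identity then gives, up to constants,
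\[
\|\dv E_\eta\|\lesssim \frac{\delta+\|E_\delta\|}{\eta},
\qquad\text{and hence}\qquad
\partial_t\M(\eta)\lesssim \M(\eta)+\frac\delta\eta\quad\text{if }\|E_\delta\|\lesssim\delta .
\]
The assumed bound on $\M$ therefore reproduces itself when $\delta$ grows like $\eta_*e^{\Lambda t}$. The individual particles enter only through the condition $\|E_\delta\|\lesssim\delta$, which concerns pairs at distance at most $2\delta$.

Several of the ingredients are borrowed. The flux $E_\eta$ is a commutator of the type studied by Constantin, E and Titi \cite{CET}. Representing such a commutator by Duhamel's formula in the scale variable is an idea of Isett and Oh \cite{IO}, and the explicit formula for Gaussian filters appears in the work of Johnson \cite{Joh}. Besides the setting, we take from \cite{NS} the use of the semigroup to compare scales, the treatment of close pairs by symmetrization or by a singular sum, and the idea of giving up the smallest scales as time passes, of which our growing $\delta$ is a continuous version. The symmetrization goes back to Delort and Schochet \cite{Del,Sch}, and we propagate the distances between particles in the manner of Hauray \cite{Hau}.

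\subsection{Assumptions on $\F$}
Let $s\ge0$. We assume throughout that $\F=\Fr+\Fs$, where, with $\nabla$ acting on both variables,
\begin{align}
&|\Fr(x,y)|\le C_\F(1+|x|+|y|),\qquad |\nabla^k\Fr|\le C_\F\quad(k=1,2,3),\label{F1}\\
&|\nabla^k\Fs(x,y)|\le C_\F\big(1+|x-y|^{-s-k}\big)\quad(k=0,1,2,3).\label{F2}
\end{align}
If $s<d$, we assume that for some $s'\in(0,d)$, for $m=1,2,3$ and all $f$,
\begin{equation}\label{F3}
\big|\nabla^m(\Fs*f)-\Fs*\nabla^mf\big|(x)\le C_\F\int\big(1+|x-y|^{-s'}\big)\sum_{k<m}|\nabla^kf(y)|\,dy.
\end{equation}
The two critical exponents each require one cancellation:
\begin{align}
&\text{if } s=d-1,\qquad \|\dv(\Fs*f)\|_{L^\infty}\le C_\F\|f\|_-\quad\text{for } f\in W^{2,\infty};\label{F4}\\
&\text{if } s=d,\qquad \Big|\int_{\mathbb S^{d-1}}\Fs(x,x+re)\,de\Big|\le C_\F(1+r^{1-d}).\label{F5}
\end{align}
Finally, in Theorem~\ref{th1} only, and only when $d=2$, we assume that
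\begin{equation}\label{F6}
|\Fs(x,y+z)+\Fs(y,x-z)|\le C_\F\qquad(x\ne y+z).
\end{equation}
Where it is required, each of these conditions follows at once from the assumptions of \cite[Section~1.3]{NS}.

\subsection{Main results}
The regularity of the limit is measured by
\[
\A(f)=\sum_{k=0}^3\|\jp\cdot^{\gamma+1}\nabla^kf\|_{L^\infty},
\]
and $\A_T$ denotes the supremum of $\A(\mu^t)$ over the time interval on which $\mu$ is given. In all the theorems we assume that $\A_T<\infty$ and that, for some $C_0\ge1$,
\begin{equation}\label{init}
\M(0,\eta)\le C_0\frac{\eta_*}{\eta}\qquad\text{for }\eta_*\le\eta\le R.
\end{equation}
We set $A=\A_T+8C_0$. The constants $c$, $C$, $C_1$, $C_2$ and those implicit in $\lesssim$ and $\sim$ depend only on $d,s,s',\gamma,C_\F,C_0$. The threshold $N_0$ may depend also on $T$ and $A$. Since $\mu^t$ has mass one, $A\sim\A_T$.

In dimensions $1$ and $2$ we allow collisions. For $\kappa>0$, the \emph{regularized system} is \eqref{ode} with $\Fs$ replaced by
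\[
\F^\kappa(x,y)=\int\Fs(x,y+z)\Phi^\kappa(z)\,dz.
\]
As in \cite{NS}, a \emph{weak particle continuation} is a curve of probability measures $\mu_N^t$ which, for fixed $N$, is the limit of the empirical measures of the regularized system along a sequence $\kappa\to0$, against $W^{2,\infty}$ test functions and uniformly in time.

\begin{theo}[Dimensions $1$ and $2$]\label{th1}
Let $d\in\{1,2\}$ and $s\le d-1$, and let $\mu$ solve \eqref{mf} on $[0,T]$. If $N\ge N_0$, every weak particle continuation satisfies, for $t\in[0,T]$ and $\eta\in[\eta_*,R]$,
\begin{align}
\M(t,\eta)&\le CAe^{CAt}\,\frac{\eta_*}{\eta},\label{cM}\\
\W(t,\eta_*^{1/2})&\le Ce^{CAt}\Big(\W\big(0,\tfrac12\eta_*^{1/2}\big)+A\eta_*\Big).\label{cW}
\end{align}
\end{theo}

Since $1\lesssim\A_T\sim A$, this implies \cite[Theorem 1]{NS}. The bounds there carry additional factors of the form $\exp(C\sqrt{t\log(\eta/\eta_*)})$ for $\M$ and $\log N\exp(C\sqrt{t\log N})$ for $\W$. The next statement contains \cite[Theorem 2]{NS}. We write $x_{ij}=x_i-x_j$.

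\begin{theo}[Sub-Coulomb forces]\label{th2}
Let $s<d-1$ and $\theta=(d-1-s)/(3d)$, and let $\mu$ solve \eqref{mf} on $[0,T]$. Assume that
\begin{equation}\label{initH}
\max_i\frac1N\sum_{j\ne i}\frac{\mathbf 1_{|x_{ij}^0|\le2\eta_*}}{|x_{ij}^0|^{d-\theta/2}}\le C_0.
\end{equation}
If $N\ge N_0$, then \eqref{ode} has a unique classical solution on $[0,T]$. It satisfies \eqref{cM}, \eqref{cW} and
\begin{equation}\label{cH}
\max_i\frac1N\sum_{j\ne i}\frac{\mathbf 1_{|x_{ij}^t|\le2\eta_*}}{|x_{ij}^t|^{d-\theta}}\le1 .
\end{equation}
\end{theo}

For $s\ge d-1$ the relevant time scale is $\tau=\eta_*^{s+1-d}$. On $[0,\tau T]$, we let $\mu$ be
\begin{itemize}
\item a solution of \eqref{mf} if $s=d-1$;
\item a solution of $\partial_t\mu+\dv(\mu\,\F*P_{\eta_*}\mu)=0$ if $d-1<s<d$;
\item the constant curve $\mu^t=\mu^0$ if $s\ge d$.
\end{itemize}

\begin{theo}[Coulomb and super-Coulomb forces]\label{th3}
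Let $s\ge d-1$, let $\mu$ be as above, and assume that $\min_{i\ne j}|x^0_{ij}|\ge\eta_*/C_0$. Set $T_0=\min(T,cA^{-2})$. If $N\ge N_0$, then \eqref{ode} has a unique classical solution on $[0,\tau T_0]$. On this interval, for $\eta\in[\eta_*,R]$,
\[
\M(t,\eta)\le2C_0\frac{\eta_*}\eta,\qquad
\W(t,\eta_*^{1/2})\le C\Big(\W\big(0,\tfrac12\eta_*^{1/2}\big)+\eta_*\Big),\qquad
\min_{i\ne j}|x_{ij}^t|\ge\frac{\eta_*}{2C_0}.
\]
\end{theo}

This contains \cite[Theorems 3 and 4]{NS}. In each of the three theorems, $\mu_N^t-\mu^t\rightharpoonup0$ uniformly in time. Indeed $\|\rho_R-\mu\|_{L^1}\lesssim\M(t,R)\to0$, and the Wasserstein distance from $\mu_N$ to $\rho_R$ is $O(R)$.

\section{Preliminaries and kernel estimates}

From now on $N$ is large, $\tau=\eta_*^{(s+1-d)_+}$, and time is measured in units of $\tau$. Thus the right-hand side of \eqref{ode} is multiplied by $\tau$, and when $s<d$ the equation for $\mu$ on $[0,T]$ is
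\begin{equation}\label{defK}
\partial_t\mu+\dv(\mu K\mu)=0,\qquad
Kf:=\begin{cases}\F*f& \text{if } s\le d-1,\\ \tau\,\F*P_{\eta_*}f&\text{if } d-1<s<d.\end{cases}
\end{equation}
We put $\bar s=\max(s,d-1)$. Then \eqref{F2} holds with $\bar s$ in place of $s$, and
\begin{equation}\label{tau}
\tau\,\ell^{d-1-\bar s}\lesssim1\qquad\text{for }\ell\ge\eta_*/2.
\end{equation}
For Theorems~\ref{th1} and~\ref{th2} one simply has $\tau=1$ and $\bar s=d-1$. We fix a smooth radial function $0\le\chi\le1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$, and write $\chi_\ell=\chi(\cdot/\ell)$. Repeated indices are summed.

\subsection{Gaussian estimates}
We have $P_rP_{r'}=P_{\sqrt{r^2+r'^2}}$ and $\partial_rP_r=r\Delta P_r$. Since $\jp x\le2\jp y\jp{x-y}$, it follows that for $0<r\le1$ and $k\le3$,
\begin{equation}\label{G1}
\|\nabla^kP_rf\|\lesssim r^{-k}\|f\|,\qquad \|P_rf-f\|\lesssim r^2\|\Delta f\|,
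\end{equation}
and likewise for $\|\cdot\|_-$. We also use the pointwise bounds
\begin{equation}\label{G2}
\Phi^r\le\Big(\frac{r'}r\Big)^d\Phi^{r'}\quad(r\le r'),\qquad
\Big(1+\frac{|z|}r\Big)r^k|\nabla^k\Phi^r(z+h)|\lesssim\Phi^{2r}(z)\quad(|h|\le2r,\ k=0,1).
\end{equation}
The norm $\|\cdot\|_*$ is equivalent to the dual norm of $\int\jp x^{1-\gamma}(|\psi|+|\nabla\psi|)$. The Hahn--Banach theorem therefore gives
\begin{equation}\label{HB}
\|f\|_*\sim\inf\big\{\|g_0\|_-+\|g\|_-:\ f=g_0+\dv g\big\}.
\end{equation}
In particular $P_r$ is bounded for $\|\cdot\|_*$, uniformly in $r\le1$.

\subsection{Kernel estimates}
We write $[D,K]=DK-KD$ for the commutator of $K$ with a differential operator $D$.

\begin{lem}\label{lem:K}
Let $s<d$ and $\eta_*/2\le\ell\le1$. At every point $x$,
\begin{align}
\jp x^{-1}|Kf|+|\dv Kf|+|[\nabla,K]f|&\lesssim\|f\|_-,\label{K1}\\
|\nabla^mK\nabla^nf|&\lesssim\textstyle\sum_{k\le m+n}\|\nabla^kf\|\qquad(1\le m+n\le3),\label{K2}\\
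|[\Delta,K]f|&\lesssim\ell^{d-s'}\|\nabla f\|+\ell^{-1}\|f\|,\label{K3}\\
|\nabla K\Delta f|&\lesssim\textstyle\sum_{k\le3}\ell^{k-2}\|\nabla^kf\|.\label{K4}
\end{align}
\end{lem}

\begin{proof}
For $\Fr$, we put all derivatives on the kernel and use $\int\jp y|f|\lesssim\|f\|_-$. So we may assume that $\F=\Fs$. The operator $P_{\eta_*}$ is bounded and commutes with derivatives, so we may ignore it, except in the bound on $\dv Kf$. Since $s,s'<d$, \eqref{K2} and the two other bounds in \eqref{K1} follow directly from \eqref{F2} and \eqref{F3}.

Fix $x$ and split $f=f^1+f^2$, with $f^1=\chi_\ell(\cdot-x)f$. As $f^2$ vanishes on $B(x,\ell)$, we can move derivatives onto the kernel to get
\[
|\nabla^m\F*\nabla^nf^2|(x)\lesssim\ell^{d-\bar s-m-n}\|f\|_-\qquad\text{if }\bar s+m+n>d,\quad m+n\le3.
\]
For $g$ supported in $B(x,2\ell)$, \eqref{F2} and \eqref{F3} give
\[
|[\Delta,\F*]g|(x)\lesssim\ell^{d-s'}\big(\|g\|_{L^\infty}+\|\nabla g\|_{L^\infty}\big),\qquad
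|\nabla\F*g|(x)\lesssim\ell^{d-\bar s}\|\nabla g\|_{L^\infty}+\|g\|_{L^\infty}.
\]
Moreover $\|\nabla^kf^1\|_{L^\infty}\lesssim\sum_{j\le k}\ell^{j-k}\|\nabla^jf\|_{L^\infty}$. We take $g=f^1$ in the first inequality and $g=\Delta f^1$ in the second, multiply by $\tau$ and use \eqref{tau}. This proves \eqref{K3} and \eqref{K4}.

It remains to bound $\dv Kf$. If $s<d-1$, the kernel $\nabla_x\F$ is locally integrable. If $s=d-1$, the bound is \eqref{F4}. If $s>d-1$, we apply the same splitting to $P_{\eta_*}f$ with $\ell=\eta_*$. Together with \eqref{G1}, it gives $|\nabla\F*P_{\eta_*}f|\lesssim\eta_*^{d-s-1}\|f\|_-=\tau^{-1}\|f\|_-$.
\end{proof}

\subsection{Comparison of scales}
The following property is the one we shall propagate. It refers to a fixed time, which we omit.

\begin{defi}
The configuration is \emph{$\delta$-close} if $\eta_*/2\le\delta\le R^{5/2}$ and
\[
\M(r)\le A\delta/r\qquad\text{for }2\delta\le r\le R.
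\]
\end{defi}

By \eqref{init}, the initial configuration is $(\eta_*/2)$-close.

\begin{lem}\label{lem:close}
If the configuration is $\delta$-close, then
\begin{align}
&\|\rho_r\|\lesssim A,\qquad \mu_N(B(x,r))\lesssim A r^d\jp x^{-\gamma}&&(\delta/2\le r\le1),\label{S1}\\
&\|\nabla^k\nu_r\|\lesssim A\delta r^{-1-k}&&(\delta\le r\le R,\ k\le3).\label{S2}
\end{align}
If moreover $s<d$, then
\begin{equation}\label{S3}
|\nabla K\nu_r|\lesssim A\Big(\frac\delta r+\frac\delta{R^2}\Big),\qquad |\nabla K\rho_r|\lesssim A\qquad(\delta\le r\le R).
\end{equation}
\end{lem}

\begin{proof}
We have $\|\rho_{2\delta}\|\le2A$. The bound extends to larger $r$ by \eqref{G1} and to smaller $r$ by \eqref{G2}. Since $\mathbf 1_{B(0,r)}\lesssim r^d\Phi^r$, we get \eqref{S1}.

For $2\delta\le r\le R$ we have $r^2\le\eta_*/r\le2\delta/r$, so that $\|\nu_r\|\le\M(r)+CAr^2\lesssim A\delta/r$. By \eqref{S1} the same bound holds for $\delta/2\le r\le2\delta$. Then \eqref{S2} follows from $\nu_r=P_{\sqrt3r/2}\,\nu_{r/2}$.

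Finally,
\[
\nabla K\nu_r=\nabla K\nu_R-\int_r^R\ell\,\nabla K\Delta\nu_\ell\,d\ell.
\]
The first term is $O(A\delta/R^2)$ by \eqref{K2} and \eqref{S2}, and the integrand is $O(A\delta/\ell^2)$ by \eqref{K4} and \eqref{S2}. This is the first bound in \eqref{S3}. The second follows since $|\nabla K\mu_r|\lesssim A$.
\end{proof}

Summing \eqref{S1} over dyadic annuli, we obtain for $0\le a<d<b$ and $\delta\le\ell\le1$
\begin{equation}\label{S4}
\int_{\delta<|x-y|\le\ell}\frac{d\mu_N(y)}{|x-y|^a}\lesssim A\ell^{d-a},\qquad
\int\frac{d\mu_N(y)}{(\delta+|x-y|)^b}\lesssim A\delta^{d-b},
\end{equation}
with constants depending also on $a$ and $b$. Taking $x=x_i$ and $r=\delta$ in \eqref{S1} gives
\begin{equation}\label{S5}
\jp{x_i}\lesssim AN\delta^d.
\end{equation}

The next lemma concerns only the initial data. It accounts for the scale $\frac12\eta_*^{1/2}$ in the theorems.

\begin{lem}\label{lem:W0}
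If $N\ge N_0$, then $\W(0,\eta_*^{1/2})\lesssim\W(0,\frac12\eta_*^{1/2})+\eta_*$.
\end{lem}

\begin{proof}
With $\sigma=\sqrt3\eta/2$, we have $\rho_\eta-\mu=P_\sigma(\rho_{\eta/2}-\mu)+(\mu_\sigma-\mu)$. For $\eta=R$, this identity and \eqref{init} give $\|\mu^0_\sigma-\mu^0\|\lesssim R^2$. By Taylor's formula, $\|\mu^0_\sigma-\mu^0-\frac12\sigma^2\Delta\mu^0\|\lesssim AR^3$. Hence $\|\Delta\mu^0\|\lesssim1+AR\lesssim1$. Now use the identity with $\eta=\eta_*^{1/2}$, together with \eqref{G1}.
\end{proof}

\section{Evolution of the metrics}

In this section $s<d$, and $x_1,\dots,x_N$ are arbitrary $C^1$ curves.

\subsection{The equation for the mollified measure}
Define the smoothed current and the error flux by
\[
J_\eta=\frac1N\sum_i\dot x_i\,\Phi^\eta(\cdot-x_i),\qquad E_\eta=J_\eta-\rho_\eta K\rho_\eta.
\]
Then $\partial_t\rho_\eta+\dv J_\eta=0$. Subtracting \eqref{defK}, we find that $\omega=\rho_\eta-\mu$ solves
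\begin{equation}\label{eqomega}
\partial_t\omega+\dv(\omega v)=-\dv(\mu K\omega)-\dv E_\eta,\qquad v:=K\rho_\eta.
\end{equation}
The dependence of $E_\eta$ on the scale is governed by the bilinear expression
\[
Q(f,g):=\Delta(fKg)-(\Delta f)Kg-fK\Delta g=2\,\partial_kf\,\partial_kKg+f\,[\Delta,K]g.
\]

\begin{lem}[Heat-flow identity]\label{lem:id}
Let $0<\delta<\eta$ and $\sigma(r)=\sqrt{\eta^2-r^2}$. Then
\begin{equation}\label{id}
E_\eta=P_{\sigma(\delta)}E_\delta+\int_\delta^\eta r\,P_{\sigma(r)}Q(\rho_r,\rho_r)\,dr.
\end{equation}
\end{lem}

\begin{proof}
We have $\partial_rJ_r=r\Delta J_r$ and $\partial_r\rho_r=r\Delta\rho_r$, hence $(\partial_r-r\Delta)E_r=rQ(\rho_r,\rho_r)$. Since $\partial_rP_{\sigma(r)}=-r\Delta P_{\sigma(r)}$, the integrand in \eqref{id} is the derivative of $r\mapsto P_{\sigma(r)}E_r$.
\end{proof}

\subsection{Control of the error flux}
This is the main estimate of the paper.

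\begin{prop}\label{prop:E}
If the configuration is $\delta$-close and $2\delta\le\eta\le R$, then
\[
\|E_\eta\|\lesssim\|E_\delta\|+A^2(\delta+\eta^2),\qquad
\|\nabla E_\eta\|\lesssim\frac{\|E_\delta\|+A^2\delta}{\eta}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: The source term.}
Let $\delta\le r\le\eta$. We expand $\rho_r=\mu_r+\nu_r$, and write the term $2\partial_k\nu_r\,\partial_kK\mu_r$ as a derivative plus a remainder. This gives
\[
Q(\rho_r,\rho_r)=Q(\mu_r,\mu_r)+\partial_ka_r^k+b_r,
\]
where
\[
a_r^k=2\nu_r\,\partial_kK\mu_r,\qquad
b_r=2\,\partial_k\rho_r\,\partial_kK\nu_r+\rho_r[\Delta,K]\nu_r-\nu_r(\Delta K+K\Delta)\mu_r.
\]
By \eqref{K2} and \eqref{S2},
\begin{equation}\label{Qa}
\|Q(\mu_r,\mu_r)\|+\|\nabla Q(\mu_r,\mu_r)\|\lesssim A^2,\qquad
\|a_r\|+r\|\nabla a_r\|\lesssim A^2\delta/r.
\end{equation}
We bound the three terms of $b_r$ in turn. For the first we use \eqref{S3} and $\|\nabla\rho_r\|\lesssim A(1+\delta/r^2)$, for the second \eqref{K3} with $\ell=\sqrt r$, and for the third \eqref{K2}. With \eqref{S1} and \eqref{S2}, we get
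\[
\|b_r\|\lesssim A^2\frac{\delta}{r^2}\Big[\Big(r+\frac{r^2}{R^2}+\frac\delta r+\frac\delta{R^2}\Big)+\big(r^{(d-s')/2}+r^{1/2}\big)+r\Big].
\]
Since $\delta\le R^{5/2}$, we have $\delta/R^2\le\delta^{1/5}\le r^{1/5}$. With $\beta=\min(\frac15,\frac{d-s'}2)$, we conclude that
\begin{equation}\label{Qb}
\|b_r\|\lesssim A^2\frac\delta{r^2}\,\varepsilon(r),\qquad \varepsilon(r):=\frac\delta r+\Big(\frac rR\Big)^\beta.
\end{equation}

\step{Step 2: Integration over scales.}
Write $\sigma=\sigma(r)$. We have
\begin{equation}\label{ints}
\int_0^\eta\frac{dr}{\sigma}=\frac\pi2,\qquad
\int_\delta^\eta\varepsilon(r)\frac{dr}r\lesssim1,\qquad
\int_\delta^\eta\frac{\varepsilon(r)}{\sigma}\frac{dr}r\lesssim\frac1\eta.
\end{equation}
The third bound follows from the first two by splitting the integral at $r=\eta/2$, because $\varepsilon\le2$. Inserting \eqref{G1}, \eqref{Qa} and \eqref{Qb} into \eqref{id}, we find
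\[
\|E_\eta\|\lesssim\|E_\delta\|+A^2\int_\delta^\eta\Big(r+\frac\delta\sigma+\frac{\delta\,\varepsilon(r)}r\Big)dr\lesssim\|E_\delta\|+A^2(\eta^2+\delta).
\]
For the gradient, note that $\sigma(\delta)\ge\eta/2$ and $\max(\sigma,r)\ge\eta/2$. The latter gives
\[
\|\nabla P_\sigma\partial_ka^k_r\|\lesssim\min\Big(\frac{\|a_r\|}{\sigma^2},\frac{\|\nabla a_r\|}{\sigma}\Big)\lesssim\frac{A^2\delta}{r\sigma\eta}.
\]
Therefore
\[
\|\nabla E_\eta\|\lesssim\frac{\|E_\delta\|}\eta+A^2\int_\delta^\eta\Big(r+\frac\delta{\sigma\eta}+\frac{\delta\,\varepsilon(r)}{\sigma r}\Big)dr\lesssim\frac{\|E_\delta\|}\eta+A^2\Big(\eta^2+\frac\delta\eta\Big).
\]
Since $\eta^3\le\eta_*\le2\delta$, the proof is complete.
\end{proof}

\subsection{Transport estimates}
By \eqref{K1} and the weight $\jp x^{\gamma+1}$ in $\A$, we have
\begin{equation}\label{L1}
\|\mu Kf\|+\|\dv(\mu Kf)\|\lesssim A\|f\|_-.
\end{equation}
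In particular $\|\partial_t\mu\|\lesssim A^2$, so that $\M$ and $\W$ are continuous in $(t,\eta)$.

\begin{prop}\label{prop:stab}
Let $\delta(\cdot)$ be nondecreasing. Assume that at each time $t'\le t$ the configuration is $\delta(t')$-close and $\|E_{\delta(t')}\|\lesssim A^2\delta(t')$. Then, for $2\delta(t)\le\eta\le R$,
\begin{align}
\M(t,\eta)&\le e^{C_1At}\M(0,\eta)+\frac{C_1A^2}{\eta}\int_0^te^{C_1A(t-t')}\delta(t')\,dt',\label{TM}\\
\W(t,\eta)&\lesssim e^{C_1At}\Big(\W(0,\eta)+A^2t\big(\delta(t)+\eta^2\big)\Big).\label{TW}
\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1: The transport term.}
By \eqref{K1}, \eqref{S1} and \eqref{S3}, the field $v=K\rho_\eta$ satisfies $|v|\lesssim A\jp x$ and $|\nabla v|\lesssim A$. Let $Y$ be its flow from time $t'$ to a later time $t''$. The Lipschitz constant of $Y$ is at most $e^{CA(t''-t')}$, and the Jacobian of $Y$ and the ratio $\jp{Y(x)}/\jp x$ lie between $e^{\pm CA(t''-t')}$. The solution operator of $\partial_tf+\dv(fv)=0$ is the push-forward by $Y$, so its norm for $\|\cdot\|$ is at most $e^{CA(t''-t')}$. Its adjoint is $\psi\mapsto\psi\circ Y$, so its norm for $\|\cdot\|_*$ is at most $Ce^{CA(t''-t')}$.

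\step{Step 2: The nonlocal term.}
By \eqref{L1}, $\|\dv(\mu K\omega)\|\lesssim A\|\omega\|$. We claim that also
\begin{equation}\label{L2}
\|\dv(\mu K\omega)\|_*\lesssim A\|\omega\|_*.
\end{equation}
Use \eqref{HB} to write $\omega=g_0+\partial_kg_k$ with $\|g_k\|_-\lesssim\|\omega\|_*$ for $0\le k\le d$. We may assume the $g_k$ smooth: replace $\omega$ by $P_r\omega$, and let $r\to0$ at the end using \eqref{L1}. Then
\[
\dv(\mu K\omega)=\partial_k\big(\dv(\mu Kg_k)\big)+\dv\big(\mu Kg_0-\partial_k\mu\,Kg_k-\mu[\partial_k,K]g_k\big).
\]
By \eqref{K1} and \eqref{L1}, both expressions in large parentheses have norm $\|\cdot\|\lesssim A\|\omega\|_*$. So \eqref{L2} follows from \eqref{HB}.

\step{Step 3: Conclusion.}
Since $\eta\ge2\delta(t')$ for all $t'\le t$, Proposition~\ref{prop:E} gives at time $t'$
\[
\|\dv E_\eta\|\lesssim A^2\delta(t')/\eta,\qquad \|\dv E_\eta\|_*\lesssim\|E_\eta\|\lesssim A^2\big(\delta(t')+\eta^2\big).
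\]
Duhamel's formula for \eqref{eqomega} and Gr\"onwall's lemma, applied in each of the two norms, yield \eqref{TM} and \eqref{TW}.
\end{proof}

\section{Interactions at the smallest scale}

It remains to bound $E_\delta$. We split the force at distance $\delta$,
\[
\F^<(x,y)=\Fs(x,y)\chi_\delta(x-y),\qquad \F^>=\F-\F^<,
\]
and define the short-range part of the velocities and of the current by
\[
w_i=\dot x_i-\frac\tau N\sum_{j\ne i}\F^>(x_i,x_j),\qquad J^<=\frac1N\sum_iw_i\,\Phi^\delta(\cdot-x_i).
\]
For a classical solution, $w_i=\frac\tau N\sum_{j\ne i}\F^<(x_i,x_j)$.

\begin{lem}\label{lem:bottom}
Assume that the configuration is $\delta$-close. For every $s\ge0$ and $\delta\le\delta'\le3\delta$,
\begin{equation}\label{B0}
|\F^>*(\mu_N-\rho_{\delta'})|\lesssim A\delta^{d-\bar s}.
\end{equation}
If $s<d$, then
\begin{equation}\label{B1}
|\dot x_i-w_i-K\rho_\delta(x_i)|\lesssim A\delta\qquad\text{and}\qquad\|E_\delta\|\lesssim A^2\delta+\|J^<\|.
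\end{equation}
In particular, $\|E_\delta\|\lesssim A^2\delta$ as soon as $\max_i|w_i|\lesssim A\delta$.
\end{lem}

\begin{proof}
We have $|\nabla_y^2\F^>(x,y)|\lesssim h(x-y)$, where $h(z)=1+(\delta+|z|)^{-\bar s-2}$. This function satisfies $h(z+z')\le(1+|z'|/\delta)^{\bar s+2}h(z)$. Since $\Phi^{\delta'}$ is even, Taylor's formula shows that $\F^>(x,\cdot)$ differs from $P_{\delta'}\F^>(x,\cdot)$ by $O(\delta^2h(x-\cdot))$. We integrate against $\mu_N$ and use \eqref{S4} to get \eqref{B0}.

Let $s<d$. By \eqref{defK}, $K\rho_\delta=\tau\F*\rho_{\delta'}$ for some $\delta'\in[\delta,3\delta]$. Hence
\[
\dot x_i-w_i-K\rho_\delta(x_i)=\tau\Big[\F^>*(\mu_N-\rho_{\delta'})(x_i)-\F^<*\rho_{\delta'}(x_i)-\frac1N\Fr(x_i,x_i)\Big].
\]
The three terms in brackets are $O(A\delta^{d-\bar s})$, by \eqref{B0}, \eqref{S1} and \eqref{S5} respectively. In view of \eqref{tau}, this is the first bound in \eqref{B1}. As $K\rho_\delta$ is $CA$-Lipschitz by \eqref{S3}, we deduce with \eqref{G2} that
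\[
|E_\delta-J^<|(x)\le\frac1N\sum_i|\dot x_i-w_i-K\rho_\delta(x)|\,\Phi^\delta(x-x_i)\lesssim A\delta\,\rho_{2\delta}(x).
\]
The remaining assertions follow from \eqref{S1}.
\end{proof}

In dimensions $1$ and $2$, the bound on $E_\delta$ requires no separation between the particles.

\begin{lem}\label{lem:2d}
Under the assumptions of Theorem~\ref{th1}, there is $\kappa_0>0$, depending on $N$, with the following property. If $\kappa\le\kappa_0$, then at any time at which the solution of the regularized system is $\delta$-close, we have $\|E_\delta\|\lesssim A^2\delta$.
\end{lem}

\begin{proof}
By \eqref{F2}, $\F^\kappa\to\Fs$ uniformly on $\{|x-y|\ge\eta_*/2\}$. So for $\kappa$ small,
\[
w_i=\frac1N\sum_{j\ne i}G_{ij}+O(\eta_*),\qquad G_{ij}:=\F^\kappa(x_i,x_j)\chi_\delta(x_{ij}).
\]
If $d=1$, then $\F^\kappa$ is bounded, so $|w_i|\lesssim A\delta$ by \eqref{S1}, and Lemma~\ref{lem:bottom} applies.

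Let $d=2$. The Gaussian average of $|z|^{-1}$ is $O(|z|^{-1})$ uniformly in $\kappa$, so $|x_{ij}||G_{ij}|\lesssim1$. Integrating \eqref{F6} against $\Phi^\kappa$ gives $|G_{ij}+G_{ji}|\lesssim1$. With $\Phi_i=\Phi^\delta(x-x_i)$, we symmetrize:
\[
2\sum_{i\ne j}\Phi_iG_{ij}=\sum_{i\ne j}\Big[(\Phi_i-\Phi_j)G_{ij}+\Phi_j(G_{ij}+G_{ji})\Big].
\]
Only pairs with $|x_{ij}|\le2\delta$ contribute, and by \eqref{G2} each of them contributes $O(\delta^{-1}\Phi^{2\delta}(x-x_i))$. Thus, by \eqref{S1},
\[
|J^<|\lesssim\Big(\delta^{-1}\max_i\mu_N(B(x_i,2\delta))+\eta_*\Big)\rho_{2\delta}\lesssim A\delta\,\rho_{2\delta}.
\]
We conclude with \eqref{S1} and \eqref{B1}.
\end{proof}

\section{Proofs of the mean-field limits}

Off the diagonal, $\F$ is locally Lipschitz and grows at most linearly. The classical solution of \eqref{ode} therefore exists and is unique for as long as the distances $|x_{ij}|$ stay bounded below.

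Theorems~\ref{th1} and~\ref{th2} rest on the following continuity argument. With $C_1$ from Proposition~\ref{prop:stab}, set
\[
\Lambda=5C_1A,\qquad\delta(t)=\tfrac12\eta_*e^{\Lambda t}.
\]
We take $N$ so large that $\delta(T)\le R^{5/2}$ and $2\delta(T)\le\eta_*^{1/2}$.

\begin{lem}[Growing smallest scale]\label{lem:cont}
Let $s\le d-1$, and let $x_1,\dots,x_N$ be $C^1$ curves on $[0,T']\subset[0,T]$ satisfying \eqref{init}. Assume that $\|E_{\delta(t)}\|\lesssim A^2\delta(t)$ at every time $t$ at which the configuration is $\delta(t)$-close. Then it is $\delta(t)$-close for all $t\le T'$, and \eqref{cM} and \eqref{cW} hold on $[0,T']$.
\end{lem}

\begin{proof}
The function
\[
m(t)=\sup_{2\delta(t)\le\eta\le R}\frac{\eta\,\M(t,\eta)}{A\,\delta(t)}
\]
is continuous, and $m(0)\le2C_0/A\le\frac14$. If $m\le1$ on $[0,t]$, then \eqref{TM} gives
\[
m(t)\le\frac14+\frac{C_1A}{\Lambda-C_1A}=\frac12.
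\]
Hence $m\le\frac12$ on $[0,T']$. This proves closeness, and also \eqref{cM} for $\eta\ge2\delta(t)$. For $\eta_*\le\eta\le2\delta(t)$, \eqref{G2} and \eqref{S1} give
\[
\M(t,\eta)\le\|\rho_\eta\|+A\lesssim A\Big(\frac{2\delta(t)}\eta\Big)^d\le Ae^{d\Lambda t}\frac{\eta_*}\eta.
\]
Finally, \eqref{cW} follows from \eqref{TW} with $\eta=\eta_*^{1/2}$ and from Lemma~\ref{lem:W0}.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}
By Lemmas~\ref{lem:2d} and~\ref{lem:cont}, the solution of the regularized system satisfies \eqref{cM} and \eqref{cW} for all small $\kappa$, with constants and $N_0$ independent of $\kappa$. Since $\Phi^\eta(x-\cdot)\in W^{2,\infty}$, the densities $\rho^t_\eta$ converge pointwise, along the sequence $\kappa\to0$, to those of the weak particle continuation. So \eqref{cM} passes to the limit. By dominated convergence against each test function, so does \eqref{cW}.\qed

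\subsection{Proof of Theorem~\ref{th2}}
Let $p=d-\theta$, so that $s+1\le p<d$, and define
\[
H(t,\ell)=\max_i\frac1N\sum_{j\ne i}\frac{\mathbf 1_{|x_{ij}^t|\le\ell}}{|x_{ij}^t|^{p}}.
\]
Let $L=C_2A$, with $C_2$ fixed below. Consider an interval $[0,T']\subset[0,T]$ on which the classical solution exists and satisfies
\begin{equation}\label{boot2}
|x_{ij}^t|\ge\tfrac12e^{-Lt}|x_{ij}^0|\qquad\text{for all }i\ne j.
\end{equation}

\step{Step 1: Close pairs.}
By \eqref{initH} and by \eqref{S4} at time $0$, we have $H(0,\ell)\lesssim\eta_*^{\theta/2}+A\ell^\theta$ for $2\eta_*\le\ell\le1$. Hence, by \eqref{boot2},
\begin{equation}\label{H1}
H(t,4\delta(T))\le(2e^{LT})^p\,H\big(0,4e^{(L+\Lambda)T}\eta_*\big)\le1
\end{equation}
when $N\ge N_0$. This contains \eqref{cH}. It also gives $|w_i|\lesssim\delta(t)H(t,2\delta(t))\le\delta(t)$, with a constant independent of $L$. By Lemmas~\ref{lem:bottom} and~\ref{lem:cont}, the configuration is $\delta(t)$-close and \eqref{cM} and \eqref{cW} hold on $[0,T']$.

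\step{Step 2: Relative velocities.}
By \eqref{H1} and \eqref{S4}, $\frac1N\sum_{k\ne i}|x_{ik}|^{-s-1}\lesssim A$ for every $i$. Moreover,
\[
|\F(x,y)-\F(x',y)|\lesssim|x-x'|\big(1+|x-y|^{-s-1}+|x'-y|^{-s-1}\big).
\]
For $\Fs$, this follows from the mean value theorem if $2|x-x'|\le\min(|x-y|,|x'-y|)$, and from the size bound in \eqref{F2} otherwise. Similarly, $|\F(x,x')-\F(x',x)|\lesssim|x-x'|(1+|x-x'|^{-s-1})$. Summing over the particles, we get $|\dot x_{ij}|\le C_2A|x_{ij}|$ for a constant $C_2$ independent of $L$. This fixes $C_2$.

It follows that \eqref{boot2} holds on $[0,T']$ without the factor $\frac12$. By continuity, we may take $T'=T$.\qed

\subsection{Proof of Theorem~\ref{th3}}
Recall that time has been rescaled, so that we work on $[0,T_0]$. Here $\delta=\eta_*/2$ stays fixed. Whenever $\min_{i\ne j}|x_{ij}|\ge\eta_*/(2C_0)$, a comparison of volumes shows that each particle has $O(1)$ neighbours within distance $2\delta$, and that
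\begin{equation}\label{pack}
\frac1N\sum_{j\ne i}|x_{ij}|^{-b}\lesssim\eta_*^{d-b}\qquad\text{for each fixed }b>d.
\end{equation}

\step{Case 1: $d-1\le s<d$.}
Consider an interval $[0,t]\subset[0,T_0]$ on which the claimed bounds on $\M$ and on $\min|x_{ij}|$ hold. There the configuration is $\delta$-close, and $|w_i|\lesssim\tau N^{-1}\eta_*^{-s}=\eta_*$. By Lemma~\ref{lem:bottom} and \eqref{TM},
\[
\M(t,\eta)\le e^{C_1At}\big(C_0+C_1A^2t\big)\frac{\eta_*}\eta\le\frac32C_0\frac{\eta_*}\eta
\]
if $c$ is small. By \eqref{B1} and \eqref{S3}, $|\dot x_{ij}|\lesssim A|x_{ij}|+A\eta_*\lesssim A|x_{ij}|$, so that $|x^t_{ij}|\ge\frac34|x_{ij}^0|$ if $c$ is small. Both bounds are improved, and they therefore hold up to $T_0$. The bound on $\W$ follows from \eqref{TW} and Lemma~\ref{lem:W0}.

\step{Case 2: $s\ge d$.}
Now $\tau\le\eta_*$, and $\jp{x_i^0}\lesssim A$ by \eqref{S5}. Consider an interval of time on which
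\begin{equation}\label{boot3}
|x_i^t-x_i^0|\le\eta_*/(4C_0)\qquad\text{for all }i.
\end{equation}
On it the claimed separation holds, hence also \eqref{pack}. We show that
\begin{equation}\label{speed}
|\dot x_i|\lesssim A\eta_*.
\end{equation}
For $s>d$, \eqref{pack} gives $|\dot x_i|\lesssim\tau(A+\eta_*^{d-s})$, which suffices.

For $s=d$, the mean value theorem and \eqref{pack} with $b=d+1$ give $|\dot x_i(t)-\dot x_i(0)|\lesssim\eta_*$. So it is enough to bound the force $\frac1N\sum_{j\ne i}\F(x_i^0,x_j^0)$ by $CA$. The regular part contributes $O(A)$, so we may assume that $\Fr=0$. The part $\F^<$ contributes $O(1)$. What remains is the integral of $g=\F^>(x_i^0,\cdot)$ against
\[
\mu_N=(\mu_N-\rho_\delta)+\mu_\delta+\nu_R-\int_\delta^Rr\Delta\nu_r\,dr.
\]
The first term gives $O(A)$ by \eqref{B0}. So does the second, by \eqref{F5} and because $\mu_\delta$ is $A$-Lipschitz. The third gives $O(A(\delta/R)\log N)=O(A)$ by \eqref{S2}. For the last, we split $g$ with the cutoff $\chi_r(\cdot-x_i^0)$ and integrate by parts twice in the outer piece. By \eqref{S2},
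\[
\Big|\int g\,\Delta\nu_r\Big|\lesssim\log\frac{2r}\delta\,\|\Delta\nu_r\|+\frac{\|\nu_r\|}{r^2}\lesssim\frac{A\delta}{r^3}\log\frac{2r}\delta,
\]
whose integral against $r\,dr$ over $[\delta,R]$ is $O(A)$. This proves \eqref{speed}.

For $c$ small, \eqref{speed} improves \eqref{boot3}, so both hold on $[0,T_0]$. By \eqref{G2} and \eqref{S1}, we then have for $\eta_*\le\eta\le R$
\[
\|J_\eta\|+\eta\|\nabla J_\eta\|\lesssim A\eta_*\|\rho_{2\eta}^0\|\lesssim A^2\eta_*.
\]
Since $\partial_t\rho_\eta=-\dv J_\eta$ and $\mu^t=\mu^0$, we obtain
\[
\M(t,\eta)\le\M(0,\eta)+CA^2t\,\frac{\eta_*}\eta,\qquad \W(t,\eta)\le\W(0,\eta)+CA^2t\,\eta_*.
\]
Taking $c$ small and using Lemma~\ref{lem:W0} completes the proof.\qed

\end{document}
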